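# A short proof of the characterization of generalized eigenfunctions for multi-dimensional quantum walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komatsu, Konno, Morioka and Segawa showed that the generalized eigenfunctions of a finitely perturbed quantum walk $U$, in an anisotropic Agmon–Hörmander space, form the range of the adjoint distorted Fourier transform. We give a short, self-contained proof in every dimension. In suitable coordinates the matrix blocks of $U^t$ are summable in $t$, uniformly in both positions. The Neumann series of the resolvent therefore converges on the unit circle itself, and the theorem reduces to two algebraic identities. The same identities give their results on the scattering matrix.

## 1. Setting and statements

The walk acts on functions $\psi=(\psi_j^\pm)_{j=1}^d:\mathbb Z^d\to\mathbb C^{2d}$ by $U=SC$, where
$$(S\psi)_j^\pm(x)=\psi_j^\pm(x\pm e_j),\qquad (C\psi)(x)=C(x)\psi(x),\qquad C(x)\in \mathrm U(2d).$$
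Put $V=U-S$, $D=\{x:\max_j|x_j|\le n_0\}$ and $L=n_0+1$. We assume:

* **(H1)** $C(x)=I$ for $x\notin D$.
* **(H2)** For every $x$, the $d\times d$ block $C^{--}(x)$ of $C(x)$ indexed by the minus components is invertible.

The paper [KKMS] also assumes that the plus block is invertible. We do not use this.

### Coordinates

Each component $\psi_j^\pm$ travels along lines parallel to $e_j$. A *line* is specified by $j$, the sign, and the coordinates $(x_k)_{k\ne j}$. We parametrize it by $n=\mp x_j$. Let $\mathbf h$ be the $\ell^2$ space over the set of lines, with norm $|\cdot|$. This is the space $\mathbf h(\theta)$ of [KKMS]. The lines meeting $D$ span a subspace $\mathbf h_D$ of dimension $2d(2n_0+1)^{d-1}$.

States now become sequences $u:\mathbb Z\to\mathbf h$, and
$$(Su)(n)=u(n-1).$$
The coin $C$ is a unitary matrix on finitely many coordinates and the identity on the rest. Those finitely many coordinates have $|n|<L$ and lie on lines meeting $D$. In particular, $U^{\pm1}$ act on all $\mathbf h$-valued sequences, and $V$ is a finite matrix that reads only the values $u(n)$ with $|n|<L$.

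Write $\ell^p=\ell^p(\mathbb Z;\mathbf h)$ and $(u,f)=\sum_n\langle u(n),f(n)\rangle$, linear in $u$. For $\phi\in\mathbf h$, let $\delta_n\phi$ be the sequence equal to $\phi$ at $n$ and zero elsewhere, so that $\delta_n^*u=u(n)$. We have $U\delta_n=\delta_{n+1}$ for $|n|\ge L$. Hence
$$\delta_n=U^{\,n-n'}\delta_{n'},\qquad\text{where $n'$ is the point of $[-L,L]$ nearest to $n$.}\tag{1}$$

Let $I_0=\{0\}$ and $I_k=\{n:2^{k-1}\le|n|<2^k\}$ for $k\ge1$. The anisotropic Agmon–Hörmander spaces of [KKMS] have the norms
$$\|f\|_{\mathcal B}=\sum_k2^{k/2}\|f\|_{\ell^2(I_k;\mathbf h)},\qquad \|u\|_{\mathcal B^*}=\sup_k2^{-k/2}\|u\|_{\ell^2(I_k;\mathbf h)} .$$
Since $I_k$ has $2^k$ elements, $\|f\|_{\ell^1}\le\|f\|_{\mathcal B}$ and $\|u\|_{\mathcal B^*}\le\|u\|_{\ell^\infty}$. Thus
$$\delta_n\mathbf h\subset\mathcal B\subset\ell^1,\qquad \ell^\infty\subset\mathcal B^*.\tag{2}$$
We need nothing else about these spaces.

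Throughout, $z=e^{i\theta}$ with $\theta$ real. The free Fourier transform $F_0=F_0(\theta):\ell^1\to\mathbf h$ and its adjoint are
$$F_0f=\frac1{\sqrt{2\pi}}\sum_nz^nf(n),\qquad (F_0^*\phi)(n)=\frac{z^{-n}}{\sqrt{2\pi}}\,\phi .$$
Note that $F_0S=zF_0$. As in [KKMS], the boundary values of the resolvent and the distorted Fourier transforms are
$$R_\pm=R(\theta\pm i0)=\lim_{\varepsilon\downarrow0}\bigl(U-(1\mp\varepsilon)z\bigr)^{-1},\qquad F_\pm=F_\pm(\theta)=F_0(1-VR_\pm).$$
The existence of the limits is part of the theorem.

### Results

**Theorem 1 (main theorem).** *Assume (H1) and (H2). The following hold for every $\theta$.*

**(a)** *For $f\in\ell^1$, and so for $f\in\mathcal B$, the limits $R_\pm f$ exist at each $n$ and weak-$*$ in $\mathcal B^*$. They satisfy $\|R_\pm f\|_{\ell^\infty}\le K\|f\|_{\ell^1}$ with $K$ independent of $\theta$. For $f,g\in\ell^1$, the pairing $(R_\pm f,g)$ is continuous in $\theta$.*

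**(b)** *We have*
$$F_\pm\mathcal B=\mathbf h,\qquad \{u\in\mathcal B^*:Uu=zu\}=F_\pm^*\mathbf h .$$
*In fact, $F_\pm^*$ is a bijection from $\mathbf h$ onto the set of all solutions $u:\mathbb Z\to\mathbf h$ of $Uu=zu$, with no growth condition in $n$.*

**Theorem 2 (scattering).** *Assume (H1) and (H2).*

**(a)** *The wave operators $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}U^{-t}S^t$ exist and are unitary on $\ell^2$, and $F_\pm=F_0W_\mp^*$ on $\ell^1$. The maps $f\mapsto F_\pm(\cdot)f$ extend to unitaries $\ell^2\to L^2([0,2\pi);\mathbf h)$ that turn $U$ into multiplication by $e^{i\theta}$.*

**(b)** *In the representation $f\mapsto F_0(\cdot)f$, the scattering operator $W_+^*W_-$ is multiplication by*
$$s(\theta)=1-2\pi e^{i\theta}A(\theta),\qquad A(\theta)=F_-(\theta)V^*F_0(\theta)^* .$$
*The operator $s(\theta)$ is unitary on $\mathbf h$ for every $\theta$.*

**(c)** *For $\phi\in\mathbf h$,*
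$$(F_+^*\phi)(n)=\frac{z^{-n}}{\sqrt{2\pi}}\begin{cases}\phi,&n\le-L,\\ s(\theta)\phi,&n\ge L.\end{cases}$$
*Moreover, $\operatorname{Ran}A(\theta)\subset\mathbf h_D$. Thus $A(\theta)$ has finite rank, and the scattered wave is confined to the lines meeting $D$.*

## 2. Previous work and what is new

Theorem 1(b) for $F_+$ in $\mathcal B^*$ is the main result of [KKMS], Theorem 4.15 in the arXiv numbering. It is proved there for $d=2$, with the remark that the argument extends to higher dimensions. The $\mathcal B\to\mathcal B^*$ form of Theorem 1(a) is their Lemmas 4.3–4.4. Theorem 2 comprises their Proposition 1.1, Lemma 4.18, Theorems 4.19–4.20 and the accompanying asymptotics.

Their proof starts from the asymptotics of the free Green function, a radiation condition, and a uniqueness theorem for that condition. It obtains $R_\pm$ by compactness and contradiction. It then applies Banach's closed range theorem, first to the free walk and then to the perturbed one. For the wave operators and the scattering matrix it refers to arguments in [Su, Mo]. A general stationary theory for unitary operators is given in [Ti].

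There is also an elementary theory of walks on finite graphs with tails, due to Feldman and Hillery [FH] and developed in [HS, Hi, HIMSY]. It constructs stationary states by solving a finite linear system for the truncated walk. Feldman and Hillery also obtain a spectral representation, and they prove unitarity of the scattering matrix by conservation of flux. This construction is used in place of limiting absorption, whereas Theorem 1 concerns the transform defined by limiting absorption. For the resolvent, [HM, HIMSY] use complex translation. I know of no proof of Theorem 1 in its $\mathcal B$–$\mathcal B^*$ form other than that of [KKMS].

The new contribution is the proof, which has two new steps.

1. By (1), decay of the truncated walk gives the bound $\sum_t\|\delta_n^*U^t\delta_m\|\le K$ for **all** $n,m$. Limiting absorption then amounts to evaluating an absolutely convergent power series on the unit circle.
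2. The transform $F_\pm$ is characterized by the two identities (6) below. They give its surjectivity, the range of its adjoint, and its relation to the wave operators.

No radiation condition, compactness argument, Fredholm theory, closed range theorem or Stone formula is needed. The conclusions are also slightly stronger: the resolvent bound is from $\ell^1$ to $\ell^\infty$, and the growth condition in (b) disappears.

Several ingredients are borrowed, and all are proved below. The argument that the truncated walk has spectral radius less than one is that of [FH], [HS] and [KKMS, Lemma 4.1]. The flux identity is in [FH]. Our use of (H2) is a single step of the unique continuation in [KKMS, Lemma 3.7]. The treatment of wave operators follows the translation representations of Lax and Phillips [LP]. The general link between local decay and resolvent bounds goes back to Kato [Ka].

## 3. Two lemmas

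Let $P$ be the orthogonal projection onto the sequences supported in $[-L,L]$.

**Lemma 3 (escape).** *The number $K=\sum_{t\in\mathbb Z}\|PU^tP\|$ is finite, and*
$$\sum_{t\in\mathbb Z}\|\delta_n^*U^t\delta_m\|\le K\qquad\text{for all }n,m\in\mathbb Z.\tag{3}$$

*Proof.* **Step 1: $U$ has no eigenvector of finite support in $\mathbb Z^d$.** Suppose $\psi$ is one, with eigenvalue $\lambda$, so $|\lambda|=1$. Choose $x$ in its support with $x_1+\dots+x_d$ maximal. Then $\psi(x+e_j)=0$ for all $j$, and so
$$\lambda\psi_j^+(x)=(C\psi)_j^+(x+e_j)=0,\qquad (C\psi)_j^-(x)=\lambda\psi_j^-(x+e_j)=0 .$$
The first equation gives $\psi^+(x)=0$. The second then reads $C^{--}(x)\psi^-(x)=0$. By (H2), $\psi(x)=0$, a contradiction.

**Step 2: $K<\infty$.** Put $E=PUP$. The operator $U$ preserves the property of being supported in $n\ge-L$, and also that of being supported in $n>L$. So whatever leaves $[-L,L]$ never returns, and $PU^tP=E^t$ for $t\ge1$.

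The range of $P$ is the orthogonal sum of the $E$-invariant spaces
$$X=\ell^2([-L,L];\mathbf h_D),\qquad X'=\ell^2([-L,L];\mathbf h_D^\perp).$$
On $X'$ the walk is free, so $E^{2L+1}=0$ there. On the finite-dimensional space $X$, the operator $E$ is a contraction. Suppose $\psi\in X$ and $E\psi=\lambda\psi$ with $|\lambda|=1$. Then $\|PU\psi\|=\|\psi\|=\|U\psi\|$, so $U\psi=PU\psi=\lambda\psi$. Step 1 gives $\psi=0$.

Thus all eigenvalues of $E|_X$ lie in the open unit disc, and $\|E^t\|$ decays exponentially. Taking adjoints handles $t<0$.

**Step 3.** By (1),
$$\delta_n^*U^t\delta_m=\delta_{n'}^*\,PU^{t+a}P\,\delta_{m'},\qquad a=(m-m')-(n-n').$$
Summing the norms over $t\in\mathbb Z$ gives (3). ∎

**Lemma 4 (flux).** *Let $u:\mathbb Z\to\mathbf h$ satisfy $Uu=zu$. Then $z^nu(n)$ is constant on $n\le-L$ and on $n\ge L$, and $|u(-L)|=|u(L)|$. Either of the values $u(\pm L)$ determines $u$.*

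*Proof.* The equation says $z\,u(n+1)=(Cu)(n)$. The right side equals $u(n)$ for $|n|\ge L$, which gives the first claim. Since $C$ is unitary on the coordinates with $-L\le n<L$,
$$\sum_{n=-L}^{L-1}|u(n+1)|^2=\sum_{n=-L}^{L-1}|u(n)|^2 .$$
Hence $|u(L)|=|u(-L)|$. If either value vanishes, then $u=Pu$. In that case $\|u\|=\|PU^tPu\|\to0$ by Lemma 3, so $u=0$. The last claim follows by linearity. ∎

## 4. Proof of Theorem 1

**(a)** On $\ell^2$ we have the Neumann series
$$(U-\zeta)^{-1}=\sum_{t\ge0}\zeta^tU^{-t-1}\quad(|\zeta|<1),\qquad (U-\zeta)^{-1}=-\sum_{t\ge0}\zeta^{-t-1}U^{t}\quad(|\zeta|>1).\tag{4}$$
For $f\in\ell^1$ and every $n$, (3) gives
$$\sum_{t\in\mathbb Z}|(U^tf)(n)|\le\sum_m\sum_t\|\delta_n^*U^t\delta_m\|\,|f(m)|\le K\|f\|_{\ell^1}.\tag{5}$$
So the two series in (4), applied to $f$ and evaluated at $n$, converge absolutely and uniformly on $|\zeta|\le1$ and on $|\zeta|\ge1$ respectively. Their sums are continuous in $\zeta$ and bounded by $K\|f\|_{\ell^1}$.

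This gives the pointwise limits $R_\pm f$, which are the series (4) at $\zeta=z$, together with their bound. Pairing with $g\in\ell^1\supset\mathcal B$ and using dominated convergence gives the weak-$*$ convergence and the continuity in $\theta$.

**(b)** Since $V$ is a finite matrix, part (a) shows that $F_\pm:\ell^1\to\mathbf h$ is bounded. We claim that
$$\boxed{\;F_\pm U=zF_\pm,\qquad F_\pm\delta_{\mp L}=F_0\delta_{\mp L}=\frac{z^{\mp L}}{\sqrt{2\pi}}\,I_{\mathbf h}.\;}\tag{6}$$

For the first identity, let $\zeta\to z$ in
$$(U-\zeta)^{-1}(U-z)f=f+(\zeta-z)(U-\zeta)^{-1}f .$$
This gives $R_\pm(U-z)=1$ on $\ell^1$. Therefore
$$F_\pm(U-z)=F_0(U-z-V)=F_0(S-z)=0 .$$

For the second identity, (4) and (1) show that $R_+\delta_{-L}\phi$ is supported in $n<-L$, and that $R_-\delta_L\phi$ is supported in $n\ge L$. Both are annihilated by $V$. This proves (6).

Since $\delta_{\mp L}\mathbf h\subset\mathcal B$, the second identity gives $F_\pm\mathcal B=\mathbf h$.

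Now let $u=F_\pm^*\phi$, which lies in $\ell^\infty\subset\mathcal B^*$. For $f\in\ell^1$, the first identity gives
$$(Uu,f)=(u,U^{-1}f)=\langle\phi,\bar zF_\pm f\rangle=z\,(u,f).$$
So $Uu=zu$. The adjoint of the second identity is
$$(F_\pm^*\phi)(\mp L)=\frac{z^{\pm L}}{\sqrt{2\pi}}\,\phi .\tag{7}$$
As $\phi$ runs through $\mathbf h$, these solutions take every possible value at $\mp L$ exactly once. By Lemma 4, any solution is determined by its value there. Hence every solution equals $F_\pm^*\phi$ for exactly one $\phi$. ∎

**Remark 5.** The last paragraph used only (6) and boundedness. If a bounded operator $G:\ell^1\to\mathbf h$ satisfies (6) in place of $F_\pm$, then $G^*\phi$ and $F_\pm^*\phi$ are solutions that agree at $\mp L$. Hence $G=F_\pm$.

## 5. Proof of Theorem 2

**Wave operators.** By (1), the operator $U^{-t}S^t\delta_m=U^{-t}\delta_{m+t}$ is independent of $t$ once $\pm(m+t)\ge L$. The vectors $\delta_m\phi$ span a dense subspace of $\ell^2$. So $W_\pm$ exist, are isometries, and satisfy
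$$W_\pm\delta_m=U^{m\mp L}\delta_{\pm L},\qquad UW_\pm=W_\pm S,\qquad W_\pm\delta_m=\delta_m\quad(\pm m\ge L).\tag{8}$$

The range $Y_\pm$ of $W_\pm$ is closed and invariant under $U$ and $U^{-1}$. It contains every $\ell^2$ sequence supported in $\pm n\ge L$. If $f=Pf$ and $\pm t\ge0$, then $(1-P)U^tf$ is such a sequence. Therefore
$$\operatorname{dist}(f,Y_\pm)=\operatorname{dist}(U^tf,Y_\pm)\le\|PU^tPf\|\longrightarrow0\qquad(t\to\pm\infty).$$
So $Y_\pm\supset\operatorname{Ran}P$, and (1) gives $Y_\pm=\ell^2$. Thus $W_\pm$ are unitary.

By (8), $\delta_m^*W_\mp^*\delta_n=\delta_{\mp L}^*U^{-m\mp L}\delta_n$. By (3), the norms of these blocks have sum over $m$ at most $K$. So $W_\mp^*$ is bounded on $\ell^1$. Also $W_\mp^*U=SW_\mp^*$ and $W_\mp^*\delta_{\mp L}=\delta_{\mp L}$. Hence $F_0W_\mp^*$ satisfies (6), and it equals $F_\pm$ by Remark 5.

By Parseval's theorem, $f\mapsto F_0(\cdot)f$ extends to a unitary $\ell^2\to L^2([0,2\pi);\mathbf h)$ that turns $S$ into multiplication by $e^{i\theta}$. Composing it with $W_\mp^*$ proves (a).

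**The scattering matrix.** By Theorem 1, $F_+^*$ and $F_-^*$ are bijections from $\mathbf h$ onto the same space. Define a linear bijection $s=s(\theta)$ of $\mathbf h$ by
$$F_+^*=F_-^*\,s .$$
By (7), the solution $u=F_+^*\phi$ has
$$u(-L)=\frac{z^{L}}{\sqrt{2\pi}}\,\phi,\qquad u(L)=\frac{z^{-L}}{\sqrt{2\pi}}\,s\phi .$$
Lemma 4 now gives the formula in (c), and also $|s\phi|=|\phi|$. So $s$ is unitary and $F_-=sF_+$.

Compose the last identity with $\delta_{-L}$, and use (6), (8) and $F_-=F_0W_+^*$. This gives
$$s(\theta)=\sum_{t\in\mathbb Z}z^{2L-t}\,\delta_L^*U^t\delta_{-L}.$$
By (3), $s(\theta)$ is norm-continuous in $\theta$, so multiplication by it is a unitary operator on $L^2([0,2\pi);\mathbf h)$. For $f=\delta_m\phi$ we have $W_-f\in\ell^1$ by (8), and
$$F_0W_+^*W_-f=F_-W_-f=sF_+W_-f=sF_0f .$$
By density, $W_+^*W_-$ is represented by multiplication by $s(\theta)$.

**The formula for $s$.** Let $u_0=F_0^*\phi$. Let $g$ equal $u_0$ on $-L<n\le L$ and zero elsewhere. Since $V^*=(C^*-1)S^{-1}$ reads only values in that interval, $V^*u_0=V^*g$. Direct computation gives
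$$(\bar z-S^{-1})g=\bar z\,\bigl(\delta_Lu_0(L)-\delta_{-L}u_0(-L)\bigr).$$
Using $V^*=U^{-1}-S^{-1}$, the identities (6) and $F_-=sF_+$, we obtain
$$A\phi=F_-(\bar z-S^{-1})g=\bar z\,\bigl(F_-\delta_Lu_0(L)-sF_+\delta_{-L}u_0(-L)\bigr)=\frac{\bar z}{2\pi}(\phi-s\phi).$$
Thus $s=1-2\pi zA$, which completes (b).

**Corridors.** On a line that misses $D$, the solution $u=F_+^*\phi$ obeys $z\,u(n+1)=u(n)$ for every $n$. So $u$ coincides with $F_0^*\phi$ on that line, and $\phi$ and $s\phi$ have the same coordinate there. Hence $A\phi\in\mathbf h_D$, which completes (c). ∎

## 6. Arbitrary coins

Hypothesis (H2) excludes the two-dimensional Grover and Fourier coins. It entered only in Step 1 of Lemma 3. If bound states are projected out, as in [FH], the proof covers all coins.

**Theorem 6.** *Assume only (H1). Let $Q$ be the projection onto the orthogonal complement of the $\ell^2$ eigenvectors of $U$. Then Theorem 1(a) holds for*
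$$R_\pm=\lim_{\varepsilon\downarrow0}\bigl(U-(1\mp\varepsilon)z\bigr)^{-1}Q .$$
*With $F_\pm=F_0(Q-VR_\pm)$, we have for every $\theta$*
$$F_\pm\mathcal B=\mathbf h,\qquad\{u\in\mathcal B^*:Uu=zu\}=F_\pm^*\mathbf h\oplus\ker_{\ell^2}(U-z).$$

*Proof.* The claims of Lemma 4, except the last, do not use (H2). So an $\ell^2$ eigenvector vanishes for $|n|\ge L$, and hence on every line missing $D$. Thus $1-Q$ projects onto a subspace of the finite-dimensional space $X$. It follows that $Q$ is bounded on $\ell^1$, commutes with $P$ as well as with $U$, and satisfies $Q\delta_{\pm L}=\delta_{\pm L}$.

Step 2 of Lemma 3 shows that an eigenvector of $E|_X$ with eigenvalue of modulus one is an eigenvector of $U$. So $EQ$ has spectral radius less than one. Steps 2 and 3 then give (3) with $U^tQ$ in place of $U^t$, and Theorem 1(a) follows as before.

Now $R_\pm(U-z)=Q$, so $F_\pm(U-z)=F_0(S-z)Q=0$. The second identity in (6) is unchanged, because $Q\delta_{\mp L}=\delta_{\mp L}$. As in Section 4, $F_\pm\mathcal B=\mathbf h$, and $F_\pm^*\phi$ is a bounded solution satisfying (7).

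Every solution is therefore uniquely the sum of some $F_\pm^*\phi$ and a solution vanishing at $\mp L$. By the first two claims of Lemma 4, the solutions vanishing at $\mp L$ are exactly those in $\ell^2$. ∎
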